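\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\title[Sharp H\"older stability for the potential in a wave equation]{Sharp H\"older stability for the potential in a wave equation observed on an arbitrary sub-boundary. Extension to the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the recovery of the potential in a wave equation from the operator sending the initial position to the Neumann data on an arbitrary open part of the boundary. Ammari, Choulli and Triki obtained a logarithmic stability estimate for this problem. We show that, under their assumptions, the stability is of H\"older type with exponent $1/5$ in every dimension. The observation time only has to exceed the largest distance from a point of the domain to the observed set. This time threshold is optimal, and the exponent cannot be improved without a geometric condition. For the heat equation we obtain the exponent $1/6$, which is optimal in every geometry.
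\end{abstract}

\subjclass[2020]{35R30, 35L05, 35K05}

\keywords{inverse problem, wave equation, heat equation, potential, initial-to-boundary operator, optimal H\"older stability}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$, $n\ge 2$, be a bounded domain whose boundary $\Gamma$ is of class $C^3$, and let $\tau>0$. We are concerned with the initial-boundary value problem (IBVP)
\begin{equation}\label{wave}
\left\{
\begin{array}{ll}
\partial_t^2u-\Delta u+q(x)u=F\;\; &\mbox{in}\; Q=\Omega\times(0,\tau),
\\
u=0 &\mbox{on}\; \Sigma=\Gamma\times(0,\tau),
\\
u(\cdot,0)=u_0,\; \partial_tu(\cdot,0)=0.
\end{array}
\right.
\end{equation}
Potentials and data are real valued. We write $B_X$ for the closed unit ball of a Banach space $X$ and $\nu$ for the outer unit normal, and we fix $m>0$.

\smallskip
For $q\in mB_{L^\infty(\Omega)}$, $u_0\in H_0^1(\Omega)$ and $F\in L^2(Q)$, the IBVP \eqref{wave} has a unique solution of finite energy, and
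\begin{equation}\label{energy}
\|u\|_{C([0,\tau];H_0^1(\Omega))}+\|\partial_tu\|_{C([0,\tau];L^2(\Omega))}+\|\partial_\nu u\|_{L^2(\Sigma)}\le C\left(\|u_0\|_{H_0^1(\Omega)}+\|F\|_{L^2(Q)}\right)
\end{equation}
with $C=C(\Omega,\tau,m)$; see \cite{LLT}.

\smallskip
Let $\Upsilon$ be any nonempty open subset of $\Gamma$ and $\Lambda=\Upsilon\times(0,\tau)$. Taking $F=0$, we define the initial-to-boundary operator
\[
\mathscr{C}_q:u_0\in H_0^1(\Omega)\mapsto\partial_\nu u_{|\Lambda}\in L^2(\Lambda).
\]
We equip $\mathcal{H}=H^2(\Omega)\cap H_0^1(\Omega)$ with the norm $\|\nabla\cdot\|_{L^2(\Omega)^n}+\|\Delta\cdot\|_{L^2(\Omega)}$. Then $\mathscr{C}_q$ is also bounded from $\mathcal{H}$ into $H^1((0,\tau);L^2(\Upsilon))$.

\smallskip
For $x\in\Omega$, let $d_\Upsilon(x)$ be the infimum of the lengths of the paths that join $x$ to $\Upsilon$ inside $\Omega$, and set
\[
\tau_\Upsilon=\sup_{x\in\Omega}d_\Upsilon(x)<\infty .
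\]
We also fix $0<\alpha\le 1$. Unless we say otherwise, $C$ and $c$ stand for positive constants depending only on $\Omega$, $\Upsilon$, $\tau$, $m$ and $\alpha$.

\smallskip
Our main result is the following.

\begin{theorem}\label{theorem1.1}
Assume that $\tau>\tau_\Upsilon$. There exists $C>0$ such that, for all $q_0,q\in mB_{L^\infty(\Omega)}$ with $q-q_0\in mB_{C^{0,\alpha}(\overline\Omega)}$,
\[
\|q-q_0\|_{L^2(\Omega)}\le C\|\mathscr{C}_q-\mathscr{C}_{q_0}\|_{\mathscr{B}(\mathcal{H},L^2(\Lambda))}^{\frac{\alpha}{4+\alpha}}.
\]
In particular, the estimate holds with the exponent $1/5$ when $q-q_0\in mB_{W^{1,\infty}(\Omega)}$.
\end{theorem}

Neither the time threshold nor the exponent can be improved, even if the data are measured in a stronger norm.

\begin{theorem}\label{theorem1.2}
$\mathrm{(i)}$ If $\tau<\tau_\Upsilon$, then $\mathscr{C}_{q+p}=\mathscr{C}_q$ for every $q\in L^\infty(\Omega)$ and every $p\in C_c^\infty(\Omega)$ supported in the nonempty open set $\{d_\Upsilon>\tau\}$.

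$\mathrm{(ii)}$ For each $n\ge 2$, there are a $C^\infty$ bounded domain $\Omega\subset\mathbb{R}^n$ and a nonempty open set $\Upsilon\subset\Gamma$ with the following property. For all $\tau>0$, $m>0$ and $0<\alpha\le 1$, there exist potentials $q_N\in C_c^\infty(\Omega)\cap mB_{C^{0,\alpha}(\overline\Omega)}$ satisfying, for all large integers $N$,
\[
\|q_N\|_{L^2(\Omega)}\ge cN^{-\alpha},\qquad \|\mathscr{C}_{q_N}-\mathscr{C}_0\|_{\mathscr{B}(\mathcal{H},H^1((0,\tau);L^2(\Upsilon)))}\le CN^{-4-\alpha}.
\]
\end{theorem}

Theorem \ref{theorem1.1} improves \cite[Theorem 1.1]{ACT1}. In that paper Ammari, Choulli and Triki, building on \cite{AC}, obtained the modulus of continuity $|\ln\gamma|^{-1/(8+2n)}+\gamma$, where $\gamma$ is the norm of $\mathscr{C}_q-\mathscr{C}_{q_0}$ in $\mathscr{B}(\mathcal{H},H^1((0,\tau);L^2(\Upsilon)))$. They assumed that $q_0\ge 0$, that $q-q_0\in mB_{W^{1,\infty}(\Omega)}$ and that $\tau$ is sufficiently large. Their survey \cite{ACT3} handles an arbitrary $\Upsilon$ by means of the inequality of Laurent and L\'eautaud \cite{LL1}, which is again logarithmic and requires $\tau>2\tau_\Upsilon$. As far as we know, H\"older stability for this problem has been established only under the geometric control condition \cite{ACT2}. The exponent found there is $1/2$ for potentials bounded in $H^2$, so particular geometries do allow better exponents than the one in Theorem \ref{theorem1.1}.

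\smallskip
These works reduce the problem to inverse source problems, and the logarithm comes from the weak observability inequality used to solve them. We work instead with the transpose of $\mathscr{C}_q$. It gives the values \emph{inside} $\Omega$ of waves generated from $\Upsilon$, so that we face an inverse problem with internal data. We show that one of these waves is bounded below by the distance to $\Gamma$, and that its boundary source can be chosen in a finite list independent of the potential. Unique continuation is needed only for this step, and its cost affects only the constant $C$. That constant is obtained by compactness and is not explicit. An interpolation argument, at a scale that varies with the distance to $\Gamma$, then gives the sharp exponent up to the boundary.

\smallskip
Several ingredients are borrowed. The duality between observation and control and the relation \eqref{intertwine} below are basic in Belishev's boundary control method \cite{Be1}. The first step in the proof of Proposition \ref{positive} adapts his proof of approximate controllability in classes of differentiable functions \cite{Be2}. An identity of the form \eqref{identity} is used in \cite[Lemma 3]{Be3} to pass from the convergence of control operators to the convergence of potentials in $H^{-2}$, without a rate. Producing nonvanishing solutions by a density argument is familiar in hybrid imaging \cite{AlC,BU}, and the lower bound for the first eigenfunction by the distance to the boundary was exploited in \cite{ACT2}. The domain in Theorem \ref{theorem1.2} is a version of Penrose's unilluminable room; see \cite{Ra}, and \cite{NS} for related examples in higher dimensions.

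\smallskip
We prove Theorem \ref{theorem1.1} in Section 2 and Theorem \ref{theorem1.2} in Section 3. Section 4 contains the corresponding results for the heat equation.

\section{Proof of Theorem \ref{theorem1.1}}

We rely on the global form of Tataru's unique continuation theorem \cite{Ta}; see also \cite{LL1,LL2}.

\begin{theorem}\label{uc}
Let $q\in L^\infty(\Omega)$ and $T>\tau_\Upsilon$. If $u\in C^2([-T,T];\mathcal{H})$ satisfies $\partial_t^2u-\Delta u+qu=0$ in $\Omega\times(-T,T)$ and $\partial_\nu u=0$ on $\Upsilon\times(-T,T)$, then $u(\cdot,0)=0$.
\end{theorem}

No further smoothness of $\Gamma$ is needed here. Indeed, after $u$ is extended by zero across $\Upsilon$, its vanishing is propagated along paths of length less than $T$ lying in the interior of the extended domain.

\smallskip
Let $(\cdot,\cdot)$ be the scalar product of $L^2(\Omega)$ and $d(x)=\mathrm{dist}(x,\Gamma)$. For $q\in mB_{L^\infty(\Omega)}$, we consider the self-adjoint operators
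\[
A_q=-\Delta+q,\qquad M_q=A_q+m+1,\qquad D(A_q)=D(M_q)=\mathcal{H}.
\]
Thus $A_0$ is the Dirichlet Laplacian. We set $\|v\|_s=\|A_0^{s/2}v\|_{L^2(\Omega)}$ for $s\in\mathbb{R}$. The norm $\|\cdot\|_2$ is equivalent to that of $\mathcal{H}$, and $\|\cdot\|_{-s}$ is the dual norm of $\|\cdot\|_s$.

\smallskip
Since $1\le q+m+1\le 2m+1$, the operator $M_q^{-1}$ is bounded from $H^{-1}(\Omega)$ into $H_0^1(\Omega)$, uniformly in $q$, and is a contraction of $L^r(\Omega)$ for $2\le r<\infty$. By the $L^r$ estimates for the Laplacian \cite[Chapter 9]{GT}, it is then uniformly bounded from $L^r(\Omega)$ into $W^{2,r}(\Omega)$. Using the Sobolev embeddings finitely many times, we find an integer $j=j(n)\ge 1$ such that
\begin{equation}\label{elliptic}
\|v\|_{W^{2,n+1}(\Omega)}\le C\|M_q^jv\|_{L^2(\Omega)},\qquad v\in D(M_q^j),\;\; q\in mB_{L^\infty(\Omega)}.
\end{equation}
Recall that $W^{2,n+1}(\Omega)$ is compactly embedded in $C^1(\overline\Omega)$.

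\smallskip
Let $\mathscr{D}$ be the space of those $h\in C_c^\infty((-\tau,\tau);L^2(\Upsilon))$ that are even in $t$. The operator $P=-\partial_t^2$ maps $\mathscr{D}$ into itself. For $h\in\mathscr{D}$, define $W_qh\in H^{-1}(\Omega)$ by
\begin{equation}\label{defW}
\langle W_qh,u_0\rangle=(\mathscr{C}_qu_0,h)_{L^2(\Lambda)},\qquad u_0\in H_0^1(\Omega).
\end{equation}
By \eqref{energy}, $\|W_qh\|_{H^{-1}(\Omega)}\le C\|h\|_{L^2(\Lambda)}$.

\smallskip
Let $-m\le\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $A_q$ and $(\phi_k)$ an associated orthonormal basis of eigenfunctions. We have $\mathscr{C}_q\phi_k=g_k(t)\partial_\nu\phi_k$, where $g_k(t)=\cos(t\sqrt{\lambda_k})$ is a hyperbolic cosine if $\lambda_k<0$. As $g_k'(0)=0$ and $\partial_th(0)=0$, two integrations by parts give
\[
\lambda_k\langle W_qh,\phi_k\rangle=\langle W_qPh,\phi_k\rangle,\qquad k\ge 1.
\]
Hence $W_qh=M_q^{-i}W_q(P+m+1)^ih$ for every $i\ge 1$. It follows that $W_qh$ belongs to the domain of every power of $A_q$, and that
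\begin{equation}\label{intertwine}
A_qW_qh=W_qPh.
\end{equation}
Taking $i=j+1$ and using \eqref{elliptic}, we also get
\begin{equation}\label{boundW}
\|W_qh\|_{W^{2,n+1}(\Omega)}\le C\|(P+m+1)^{j+1}h\|_{L^2(\Lambda)},\qquad q\in mB_{L^\infty(\Omega)}.
\end{equation}

\begin{proposition}\label{positive}
Assume that $\tau>\tau_\Upsilon$. There is a finite set $\mathscr{F}\subset\mathscr{D}$ such that, for every $q\in mB_{L^\infty(\Omega)}$, some $h\in\mathscr{F}$ satisfies
\[
W_qh\ge d\quad\mbox{in}\;\Omega .
\]
\end{proposition}

\begin{proof}
\emph{First step.} We fix $q$ and show that $W_q\mathscr{D}$ is dense in $D(M_q^j)$. This amounts to proving that $f=0$ whenever $f\in L^2(\Omega)$ is orthogonal to $M_q^jW_q\mathscr{D}$.

Let $0<\epsilon<\tau-\tau_\Upsilon$, and let $\theta\in C_c^\infty((-\epsilon,\epsilon))$ be even and nonnegative, with integral $1$. The numbers $\beta_k=\int\theta g_k\,dt$ decay faster than any negative power of $\lambda_k$, and $\theta\ast g_k=\beta_kg_k$. The function
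\[
v=\sum_{k\ge 1}(\lambda_k+m+1)^j\beta_k(f,\phi_k)\phi_k
\]
therefore belongs to the domain of every power of $A_q$. If $h\in\mathscr{D}$ is supported in $(-\tau+\epsilon,\tau-\epsilon)$, then $\theta\ast h\in\mathscr{D}$ and
\[
(W_q(\theta\ast h),\phi_k)=\frac12\int_{\mathbb{R}}g_k(t)\big(\partial_\nu\phi_k,(\theta\ast h)(t)\big)_{L^2(\Upsilon)}dt=\beta_k(W_qh,\phi_k).
\]
Consequently
\[
(\mathscr{C}_qv,h)_{L^2(\Lambda)}=(W_qh,v)=(M_q^jW_q(\theta\ast h),f)=0.
\]
The solution $u(t)=\cos(t\sqrt{A_q})v$ is even in $t$ and belongs to $C^\infty(\mathbb{R};\mathcal{H})$. We have just shown that $\partial_\nu u=0$ on $\Upsilon\times(-\tau+\epsilon,\tau-\epsilon)$. Theorem \ref{uc} gives $v=0$, that is, $\beta_k(f,\phi_k)=0$ for all $k$. For each $k$, we have $\beta_k\to 1$ as $\epsilon\to 0$. Hence $f=0$.

\smallskip
\emph{Second step.} We may choose $\phi_1\ge 0$. By \eqref{elliptic}, $\phi_1\in C^1(\overline\Omega)$. Pick a nonzero $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le\phi_1$, and let $\psi\in C^2(\overline\Omega)$ solve $(-\Delta+2m+1)\psi=\chi$ with $\psi_{|\Gamma}=0$. The strong maximum principle and Hopf's lemma give $\psi\ge\kappa d$ for some $\kappa>0$, which may depend on $q$. Since
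\[
(-\Delta+2m+1)\phi_1=(\lambda_1-q+2m+1)\phi_1\ge\chi,
\]
the weak maximum principle yields $\phi_1\ge\psi\ge\kappa d$.

By the first step and \eqref{elliptic}, there is $h_q\in\mathscr{D}$ with $|\nabla(W_qh_q-3\kappa^{-1}\phi_1)|\le 1$ in $\Omega$. Every $v\in C^1(\overline\Omega)$ that vanishes on $\Gamma$ satisfies
\begin{equation}\label{mvt}
|v(x)|\le d(x)\sup_\Omega|\nabla v|,\qquad x\in\Omega .
\end{equation}
Therefore $W_qh_q\ge 2d$.

\smallskip
\emph{Third step.} With the weak-$\ast$ topology, $mB_{L^\infty(\Omega)}$ is compact and metrizable. We claim that, for fixed $h\in\mathscr{D}$, the map $q\mapsto W_qh$ is continuous from this space into $C^1(\overline\Omega)$.

Let $q_i\to q$ weakly-$\ast$ and $u_0\in H_0^1(\Omega)$, and let $u_i$ solve \eqref{wave} with potential $q_i$ and $F=0$. By \eqref{energy} and Ascoli's theorem, any subsequence of $(u_i)$ has a further subsequence converging in $C([0,\tau];L^2(\Omega))$ to some $u$. Along it, $q_iu_i\rightharpoonup qu$ in $L^2(Q)$. Now $u_i$ solves \eqref{wave} with potential $0$ and source $-q_iu_i$. By \eqref{energy}, the solution of that problem and its normal derivative are continuous affine functions of the source, and so they are weakly continuous. Thus $u$ is the solution of \eqref{wave} with potential $q$ and $F=0$, and $\partial_\nu u_i\rightharpoonup\partial_\nu u$ in $L^2(\Sigma)$. As the limit does not depend on the subsequence, we obtain $\langle W_{q_i}h,u_0\rangle\to\langle W_qh,u_0\rangle$. By \eqref{boundW}, the sequence $(W_{q_i}h)$ is relatively compact in $C^1(\overline\Omega)$, and the claim follows.

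The claim and \eqref{mvt} show that $W_{q'}h_q\ge d$ for all $q'$ in a neighborhood of $q$ in $mB_{L^\infty(\Omega)}$. Finitely many of these neighborhoods cover $mB_{L^\infty(\Omega)}$, and the corresponding functions $h_q$ form the set $\mathscr{F}$.
\end{proof}

The function $W_qh$ vanishes on $\Gamma$. The next interpolation result allows us to divide by it with no loss in the exponent. The case $\ell=3$ will serve for the heat equation.

\begin{proposition}\label{interpolation}
Let $\ell\in\{2,3\}$, $R>0$ and $0<\epsilon\le 1$. Assume that $p\in mB_{C^{0,\alpha}(\overline\Omega)}$ and $w,z,f\in L^2(\Omega)$ satisfy $w\ge d$ and
\[
pw=\Delta z+f\;\;\mbox{in}\;\Omega,\qquad \|z\|_{-\ell}\le R\epsilon^{\ell+2+\alpha},\qquad \|f\|_{L^2(\Omega)}\le R\epsilon^2 .
\]
Then $\|p\|_{L^2(\Omega)}\le C\epsilon^\alpha$, where $C=C(\Omega,m,\alpha,R)$.
\end{proposition}

\begin{proof}
Since $|p|\le m$, we may assume that $\epsilon$ is smaller than a constant depending on $\Omega$. Set $\delta_0=(2\epsilon)^{3/4}$. For $\delta_0\le\delta\le\mathrm{diam}\,\Omega$, let
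\[
\Omega_\delta=\{x\in\Omega;\;\delta\le d(x)<2\delta\},\qquad r=\epsilon\delta^{-1/3}.
\]
Then $|\Omega_\delta|\le C\delta$ and $r\le\delta/2$. Let $\rho_r=r^{-n}\rho(\cdot/r)$, where $\rho$ is a fixed smooth, even, nonnegative function, supported in the unit ball and with integral $1$. For $x\in\Omega_\delta$ we have $(\rho_r\ast w)(x)\ge\delta/2$ and, because $w\ge 0$,
\[
|(\rho_r\ast(pw))(x)-p(x)(\rho_r\ast w)(x)|\le mr^\alpha(\rho_r\ast w)(x).
\]
Hence
\begin{equation}\label{pointwise}
|p|\le mr^\alpha+\frac{2}{\delta}\left(|\rho_r\ast\Delta z|+|\rho_r\ast f|\right)\quad\mbox{in}\;\Omega_\delta .
\end{equation}

If $\varphi\in L^2(\mathbb{R}^n)$ vanishes outside $\Omega_\delta$, then $\zeta=\Delta(\rho_r\ast\varphi)$ belongs to $C_c^\infty(\Omega)$. By Plancherel's theorem,
\[
\|\zeta\|_\ell=((-\Delta)^\ell\zeta,\zeta)^{1/2}\le Cr^{-\ell-2}\|\varphi\|_{L^2(\Omega_\delta)}.
\]
By duality, $\|\rho_r\ast\Delta z\|_{L^2(\Omega_\delta)}\le Cr^{-\ell-2}\|z\|_{-\ell}$. Thus \eqref{pointwise} implies
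\begin{align*}
\|p\|_{L^2(\Omega_\delta)}&\le C\left(\delta^{1/2}r^\alpha+\delta^{-1}r^{-\ell-2}\epsilon^{\ell+2+\alpha}+\delta^{-1}\epsilon^2\right)
\\
&=C\left(\epsilon^\alpha\delta^{\frac12-\frac{\alpha}{3}}+\epsilon^\alpha\delta^{\frac{\ell-1}{3}}+\delta^{-1}\epsilon^2\right).
\end{align*}
The first two powers of $\delta$ in the last line are positive. Summing over $\delta=2^i\delta_0\le\mathrm{diam}\,\Omega$, $i\ge 0$, we get
\begin{equation}\label{inner}
\|p\|_{L^2(\{d\ge\delta_0\})}\le C\left(\epsilon^\alpha+\epsilon^{5/4}\right)\le C\epsilon^\alpha .
\end{equation}

It remains to treat the layer $\{d<\delta_0\}$. For small $\delta_0$, the map
\[
y-s\nu(y)\mapsto y-(s+\delta_0)\nu(y),\qquad y\in\Gamma,\;\;0<s<\delta_0,
\]
sends this layer injectively into $\Omega_{\delta_0}$. It moves each point by $\delta_0$, and its Jacobian lies between $1/2$ and $2$. Therefore
\[
\|p\|_{L^2(\{d<\delta_0\})}\le C\|p\|_{L^2(\Omega_{\delta_0})}+C\delta_0^{\alpha+1/2}.
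\]
We conclude by \eqref{inner} and the inequality $\frac34(\alpha+\frac12)\ge\alpha$.
\end{proof}

We can now complete the proof of Theorem \ref{theorem1.1}. We write $\ell=2$, so that the argument can be reused in Section 4. Let
\[
p=q-q_0,\qquad\gamma=\|\mathscr{C}_q-\mathscr{C}_{q_0}\|_{\mathscr{B}(\mathcal{H},L^2(\Lambda))}.
\]
Proposition \ref{positive} provides $h\in\mathscr{F}$ such that $w=W_{q_0}h\ge d$. Set
\[
z=W_qh-W_{q_0}h,\qquad\widetilde z=W_qPh-W_{q_0}Ph.
\]
Applying \eqref{intertwine} to $q$ and to $q_0$, we find $A_qz=\widetilde z-pw$. In other words,
\begin{equation}\label{identity}
pw=\Delta z+f,\qquad f=\widetilde z-qz.
\end{equation}
Since $\mathscr{F}$ is finite, \eqref{defW} and \eqref{boundW} give
\begin{equation}\label{zbounds}
\|z\|_{-\ell}+\|\widetilde z\|_{-\ell}\le C\gamma,\qquad\|z\|_2+\|\widetilde z\|_2\le C.
\end{equation}

If $\gamma=0$, then $pw=0$ and so $p=0$. If $\gamma\ge 1$, the desired estimate follows from $|p|\le m$. In the remaining case we put $\epsilon=\gamma^{1/(\ell+2+\alpha)}$. Splitting the spectrum of $A_0$ at $\epsilon^{-2}$, we have
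\[
\|v\|_{L^2(\Omega)}\le\epsilon^{-\ell}\|v\|_{-\ell}+\epsilon^2\|v\|_2,\qquad v\in\mathcal{H}.
\]
We apply this to $z$ and $\widetilde z$, and deduce from \eqref{zbounds} that $\|f\|_{L^2(\Omega)}\le C\epsilon^2$. All the assumptions of Proposition \ref{interpolation} hold, and thus
\begin{equation}\label{final}
\|q-q_0\|_{L^2(\Omega)}\le C\epsilon^\alpha=C\gamma^{\frac{\alpha}{\ell+2+\alpha}}.
\end{equation}
This is the estimate of Theorem \ref{theorem1.1}. The last assertion of the theorem follows because $W^{1,\infty}(\Omega)=C^{0,1}(\overline\Omega)$, with equivalent norms.

\begin{remark}
If $\tau>\tau_\Upsilon$, then $\mathscr{C}_q$ determines $q\in L^\infty(\Omega)$ with no regularity assumption, and by a formula. Indeed, $W_q$ is known from $\mathscr{C}_q$. For any $h\in\mathscr{D}$ with $W_qh>0$ in $\Omega$, \eqref{intertwine} reads
\[
q=\frac{\Delta W_qh-W_q\partial_t^2h}{W_qh}.
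\]
\end{remark}

\begin{remark}
The quantity $\gamma$ is nondecreasing in $\tau$. Hence, given $\tau_0>\tau_\Upsilon$, the same constant $C$ works in Theorem \ref{theorem1.1} for all $\tau\ge\tau_0$. We make no claim about stability at the critical time $\tau=\tau_\Upsilon$.
\end{remark}

\section{Proof of Theorem \ref{theorem1.2}}

To prove (i), let $u$ and $u+v$ be the solutions of \eqref{wave} with $F=0$, with the same $u_0$, and with potentials $q+p$ and $q$ respectively. Then $v$ has zero initial and Dirichlet data, and $(\partial_t^2-\Delta+q)v=pu$. The source is supported in $\{d_\Upsilon>\tau\}$ and $|\nabla d_\Upsilon|\le 1$. By finite speed of propagation, $v(x,t)=0$ when $d_\Upsilon(x)+t<\tau$. Hence $v$ vanishes near each point of $\Lambda$, and $\partial_\nu v=0$ on $\Lambda$.

\smallskip
We turn to (ii), and first construct the potentials. This part is valid in any domain. Let $K\subset\Omega$ be a closed ball, and let $\chi\ne 0$ be a smooth function supported in the interior of $K$. In this section and the next, constants may also depend on these choices, but never on $N$. Define
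\begin{equation}\label{qN}
\sigma=\sigma_N=aN^{-2-\alpha}\chi(x)\cos(Nx_1),\qquad q_N=\frac{\Delta\sigma}{1+\sigma}.
\end{equation}
We have $\|\sigma\|_{C^{2,\alpha}(\overline\Omega)}\le Ca$. We can thus fix $a>0$ so small that $|\sigma|\le 1/2$ and $q_N\in mB_{C^{0,\alpha}(\overline\Omega)}$ for all $N\ge 1$. Moreover $q_N=-aN^{-\alpha}\chi\cos(Nx_1)+O(N^{-1-\alpha})$ uniformly in $\Omega$. So, for large $N$,
\begin{equation}\label{lower}
\|q_N\|_{L^2(\Omega)}\ge cN^{-\alpha}.
\end{equation}
We denote by $H_K^{-k}$ the closed subspace of $H^{-k}(\mathbb{R}^n)$ formed by the distributions supported in $K$.

\begin{lemma}\label{oscillation}
Let $\ell\in\{2,3\}$ satisfy $\ell\le 2+\alpha$. If $U\in\mathcal{H}$ and $A_{q_N}U\in H^\ell(\Omega)$, then
\[
\|q_NU\|_{H_K^{-\ell-2}}\le CN^{-\ell-2-\alpha}\left(\|U\|_{H^2(\Omega)}+\|A_{q_N}U\|_{H^\ell(\Omega)}\right).
\]
\end{lemma}

\begin{proof}
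We may assume that the sum in parentheses equals $1$. We make the Liouville substitution $V=U/(1+\sigma)$ and set $Y=(A_{q_N}U)/(1+\sigma)$. By \eqref{qN},
\begin{equation}\label{eqV}
\Delta V=-Y-\frac{2\nabla\sigma}{1+\sigma}\cdot\nabla V.
\end{equation}
As $\ell\le 2+\alpha$, the functions $\sigma$ are bounded in $C^\ell(\overline\Omega)$. Hence $\|V\|_{H^2(\Omega)}+\|Y\|_{H^\ell(\Omega)}\le C$. Interior elliptic regularity, applied $\ell-1$ times to \eqref{eqV}, gives $\|V\|_{H^{\ell+1}(K)}\le C$.

Let $\omega=\sigma-\ln(1+\sigma)$, so that $\nabla\omega=\sigma\nabla\sigma/(1+\sigma)$. Using \eqref{eqV}, we obtain
\begin{align}
q_NU=V\Delta\sigma&=\Delta(\sigma V)-2\,\mathrm{div}(\sigma\nabla V)+\sigma\Delta V\notag
\\
&=\Delta(\sigma V)-2\,\mathrm{div}(\sigma\nabla V)-\sigma Y-2\,\mathrm{div}(\omega\nabla V)+2\omega\Delta V.\label{five}
\end{align}
Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $e_1=(1,0,\dots,0)$. The inequality $\langle\xi\pm Ne_1\rangle^{-\ell}\le CN^{-\ell}\langle\xi\rangle^\ell$ and the Fourier transform show that
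\[
\|\sigma g\|_{H^{-\ell}(\mathbb{R}^n)}\le CN^{-\ell-2-\alpha}\|g\|_{H^\ell(K)},\qquad g\in H^\ell(K).
\]
With $g=V$, $\partial_iV$ and $Y$, this bounds the first three terms of \eqref{five} in $H^{-\ell-2}(\mathbb{R}^n)$ as required. The last two terms are bounded in $H^{-1}(\mathbb{R}^n)$ by
\[
C\|\omega\|_{L^\infty(\Omega)}\le CN^{-4-2\alpha}\le CN^{-\ell-2-\alpha}.\qedhere
\]
\end{proof}

Next we construct the domain. We write $x=(x',x_n)$ and consider the ellipsoid
\[
E=\{x\in\mathbb{R}^n;\;Sx\cdot x<1\},\qquad S=\mathrm{diag}(1/2,\dots,1/2,1).
\]
Let $\beta\in C^\infty([0,\sqrt2])$ be nonnegative, equal to $1$ near $0$ and near $\sqrt2$, and vanish exactly at the point $1$. Set $b(r)=\beta(r)\sqrt{1-r^2/2}$ and
\[
\Omega=\left\{x\in\mathbb{R}^n;\;|x'|<\sqrt2,\;\;-b(|x'|)<x_n<\sqrt{1-|x'|^2/2}\right\}.
\]
This is a $C^\infty$ bounded domain, which coincides with $E$ in $\{x_n>0\}$. The part of $\overline\Omega$ lying in $\{x_n<0\}$ is the union of the two relatively open sets
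\[
\Pi_-=\{x\in\overline\Omega;\;x_n<0,\;|x'|<1\},\qquad\Pi_+=\{x\in\overline\Omega;\;x_n<0,\;|x'|>1\}.
\]
We choose $K\subset\Omega\cap\Pi_-$, and $\Upsilon$ with $\overline\Upsilon\subset\Gamma\cap\Pi_+$.

\smallskip
By a ray we mean the projection $t\mapsto x(t)\in\overline\Omega$ of a generalized bicharacteristic of $\partial_t^2-\Delta$, parametrized by time; see \cite[Section 24.3]{Ho}. We recall what the definition says about its velocity $\xi(t)$, which we take to be right continuous. One has $|\xi|=1$. The times at which the ray meets $\Gamma$ transversally are isolated, and at these times $\xi$ is reflected specularly. At every other time $\xi$ is differentiable. Its derivative is then zero if $x(t)\in\Omega$, and is a nonnegative multiple of $-\nu(x(t))$ if $x(t)\in\Gamma$.

\begin{lemma}\label{rays}
No ray meets both $\Pi_-$ and $\Pi_+$.
\end{lemma}

\begin{proof}
Suppose that some ray does. Reversing time if necessary, we may assume that $x(t_2)\in\Pi_+$ and that the ray visits $\Pi_-$ before time $t_2$. Let
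\[
t_1=\sup\{t<t_2;\;x(t)\in\Pi_-\}.
\]
Then $t_1<t_2$, $x_n(t_1)=0$ and $|x'(t_1)|\le 1$.

Assume first that $|x'(t_1)|=1$. Near $x(t_1)$, the last component of $-\nu$ is positive. So, at each time close to $t_1$, the function $\xi_n$ either has a nonnegative derivative or makes an isolated upward jump. It is therefore nondecreasing, and $x_n$ is convex near $t_1$. There are times $t_0<t_1$, arbitrarily close to $t_1$, with $x_n(t_0)<0$. For such a $t_0$, convexity gives $x_n(t)\le-\kappa(t_1-t)$ on $[t_0,t_1]$, with some $\kappa>0$. But $b(1)=b'(1)=0$, so that
\[
x_n(t)\ge-b(|x'(t)|)\ge-C(t_1-t)^2.
\]
These two bounds are incompatible as $t\to t_1$.

Thus $|x'(t_1)|<1$. Then $x(t_1)\in\Omega$, the ray is a segment near $t_1$, and $\xi_n(t_1)>0$. Let $t_3\in(t_1,t_2)$ be the first time after $t_1$ at which $x_n=0$. On $(t_1,t_3)$, the ray is an ordinary billiard trajectory in $E$. Its reflections are transversal and do not accumulate, because $|Sx\cdot\xi|$ takes the same positive value at both ends of a chord of $E$. Consider
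\[
I(x,\xi)=\xi_n^2-|\xi_nx'-x_n\xi'|^2,
\]
which is constant along segments. For $x\in\partial E$, Lagrange's identity gives
\[
I(x,\xi)=2(Sx\cdot\xi)^2-|\xi|^2+\frac12\sum_{1\le i<k\le n-1}(x_i\xi_k-x_k\xi_i)^2.
\]
A reflection adds to $\xi$ a multiple of $Sx$, preserves $|\xi|$ and changes the sign of $Sx\cdot\xi$. It therefore preserves each of the three terms. Hence $I$ is constant on $(t_1,t_3)$.

On $\{x_n=0\}$ we have $I=\xi_n^2(1-|x'|^2)$, and this is positive at time $t_1$. So $|x'(t_3)|<1$, and the ray arrives at $x(t_3)\in\Omega$ with $\xi_n<0$. It then enters $\Pi_-$ just after $t_3$, which contradicts the definition of $t_1$.
\end{proof}

We now use the propagation theorem of Melrose and Sj\"ostrand \cite{MS}; see also \cite[Theorem 24.5.3]{Ho}. It concerns an extendible distribution which solves the wave equation in $\Omega\times\mathbb{R}$, with $\Gamma$ smooth, and which vanishes on $\Gamma\times\mathbb{R}$. It asserts that the wave front set of this distribution, up to the boundary, is a union of maximal generalized bicharacteristics.

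For $f\in H_K^{-4}$, we apply this to $v_f(t)=A_0^{-1/2}\sin(tA_0^{1/2})f$. By finite speed of propagation, $v_f$ vanishes near $(\overline\Omega\setminus K)\times\{0\}$. Lemma \ref{rays} then shows that $v_f$ is smooth in $\Pi_+\times\mathbb{R}$, up to the boundary. Set
\[
G(t)f=\partial_\nu v_f(t)_{|\Upsilon}.
\]
For $\theta\in C_c^\infty(\mathbb{R})$, the map $f\mapsto\int\theta(t)v_f(t)dt$ is continuous from $H_K^{-4}$ into $\mathcal{H}$, by the spectral theorem. It follows that, for every $k$, the map $f\mapsto G(\cdot)f$ from $H_K^{-4}$ into $C^k([0,\tau];L^2(\Upsilon))$ has a closed graph, and is thus bounded. Consequently
\begin{equation}\label{G}
G\in C^\infty\left([0,\tau];\mathscr{B}(H_K^{-4},L^2(\Upsilon))\right),\qquad G(t)=0\;\;\mbox{for}\;\;0\le t<\mathrm{dist}(K,\Gamma).
\end{equation}

Let $u_0\in B_{\mathcal{H}}$, and set
\[
u(t)=\cos\left(t\sqrt{A_{q_N}}\right)u_0,\qquad U(t)=\int_0^t(t-s)u(s)ds.
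\]
Since $|q_N|\le m$, both $u(t)$ and $U(t)$ are bounded in $\mathcal{H}$, uniformly in $N$ and $t\in[0,\tau]$. Furthermore $A_{q_N}U(t)=u_0-u(t)$. Lemma \ref{oscillation} with $\ell=2$ yields
\begin{equation}\label{qU}
\|q_NU(t)\|_{H_K^{-4}}\le CN^{-4-\alpha},\qquad 0\le t\le\tau .
\end{equation}
By Duhamel's formula and two integrations by parts,
\[
(\mathscr{C}_{q_N}u_0-\mathscr{C}_0u_0)(t)=-\int_0^tG(t-s)[q_Nu(s)]ds=-\int_0^tG''(t-s)[q_NU(s)]ds.
\]
There are no boundary terms, because $U(0)=U'(0)=0$ and $G$ vanishes near $0$. The time derivative of the last expression is obtained by replacing $G''$ with $G'''$. In view of \eqref{G} and \eqref{qU},
\[
\|\mathscr{C}_{q_N}u_0-\mathscr{C}_0u_0\|_{H^1((0,\tau);L^2(\Upsilon))}\le CN^{-4-\alpha}.
\]
Together with \eqref{lower}, this proves (ii).

\section{Extension to the heat equation}

We return to a general $C^3$ domain $\Omega$ and a general $\Upsilon$, and we allow any $\tau>0$. Consider the IBVP
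\begin{equation}\label{heat}
\left\{
\begin{array}{ll}
\partial_tu-\Delta u+q(x)u=F\;\; &\mbox{in}\; Q,
\\
u=0 &\mbox{on}\; \Sigma,
\\
u(\cdot,0)=u_0.
\end{array}
\right.
\end{equation}
The classical parabolic estimate
\begin{equation}\label{parabolic}
\|u\|_{L^2((0,\tau);H^2(\Omega))}+\|\partial_tu\|_{L^2(Q)}\le C\left(\|u_0\|_{H_0^1(\Omega)}+\|F\|_{L^2(Q)}\right)
\end{equation}
holds uniformly in $q\in mB_{L^\infty(\Omega)}$. Taking $F=0$, we obtain the uniformly bounded operators
\[
\mathcal{N}_q:u_0\in H_0^1(\Omega)\mapsto\partial_\nu u_{|\Lambda}\in L^2(\Lambda).
\]

As in \cite{ACT1}, we restrict them to the space $\mathcal{H}_0=\{v\in H_0^1(\Omega);\;\Delta v\in H_0^1(\Omega)\}$, whose natural norm is equivalent to $\|\cdot\|_3$. For $q_0,q\in mB_{W^{1,\infty}(\Omega)}$, the estimate in \cite[Section 3]{ACT1} has the modulus $|\ln\gamma|^{-1/(1+4n)}+\gamma$, where $\gamma$ is the norm of $\mathcal{N}_q-\mathcal{N}_{q_0}$ in $\mathscr{B}(\mathcal{H}_0,H^1((0,\tau);L^2(\Upsilon)))$. The next theorem shows that the optimal modulus in that setting is $\gamma^{1/6}$.

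\begin{theorem}\label{theorem4.1}
$\mathrm{(i)}$ There exists $C>0$ such that, for all $q_0,q\in mB_{L^\infty(\Omega)}$ with $q-q_0\in mB_{C^{0,\alpha}(\overline\Omega)}$,
\[
\|q-q_0\|_{L^2(\Omega)}\le C\|\mathcal{N}_q-\mathcal{N}_{q_0}\|_{\mathscr{B}(\mathcal{H}_0,L^2(\Lambda))}^{\frac{\alpha}{5+\alpha}}.
\]

$\mathrm{(ii)}$ For every choice of $\Omega$, $\Upsilon$, $\tau$ and $m$, there exist $q_N\in C_c^\infty(\Omega)\cap mB_{C^{0,1}(\overline\Omega)}$ satisfying, for all large integers $N$,
\[
\|q_N\|_{L^2(\Omega)}\ge cN^{-1},\qquad\|\mathcal{N}_{q_N}-\mathcal{N}_0\|_{\mathscr{B}(\mathcal{H}_0,H^1((0,\tau);L^2(\Upsilon)))}\le CN^{-6}.
\]
\end{theorem}

\begin{proof}
(i) We now take $\mathscr{D}=C_c^\infty((0,\tau);L^2(\Upsilon))$ and $P=\partial_t$, and we define $W_q$ by \eqref{defW} with $\mathcal{N}_q$ in place of $\mathscr{C}_q$. As $\mathcal{N}_q\phi_k=e^{-\lambda_kt}\partial_\nu\phi_k$, one integration by parts gives $\lambda_k\langle W_qh,\phi_k\rangle=\langle W_qPh,\phi_k\rangle$. Hence \eqref{intertwine} and \eqref{boundW} remain valid.

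Let us check that the conclusion of Proposition \ref{positive} holds for every $\tau>0$. For the first step, let $f\in L^2(\Omega)$ be orthogonal to $M_q^jW_q\mathscr{D}$. Expanding in eigenfunctions, we find
\[
0=(M_q^jW_qh,f)=\int_0^\tau\left(\partial_\nu M_q^je^{-tA_q}f,h(t)\right)_{L^2(\Upsilon)}dt,\qquad h\in\mathscr{D}.
\]
So $\partial_\nu M_q^je^{-tA_q}f$ vanishes on $\Upsilon$ for $0<t<\tau$, and then for all $t>0$ by analyticity. Suppose that $f\ne 0$. Let $\lambda$ be the smallest eigenvalue of $A_q$ for which the corresponding spectral projection $\phi$ of $f$ is nonzero. Then $e^{\lambda t}M_q^je^{-tA_q}f\to(\lambda+m+1)^j\phi$ in $\mathcal{H}$ as $t\to\infty$, whence $\partial_\nu\phi=0$ on $\Upsilon$. Theorem \ref{uc}, applied to $\cos(t\sqrt\lambda)\phi$, gives $\phi=0$, a contradiction.

The second step is unchanged. In the third step, \eqref{parabolic} replaces \eqref{energy}. It shows that $(u_i)$ is relatively compact in $L^2(Q)$, and that the solution and its normal derivative depend continuously on the source. Nothing else was needed there.

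Finally, let $\gamma=\|\mathcal{N}_q-\mathcal{N}_{q_0}\|_{\mathscr{B}(\mathcal{H}_0,L^2(\Lambda))}$. Then \eqref{identity} and \eqref{zbounds} hold with $\ell=3$. They lead as before to \eqref{final}, which is the required estimate.

\smallskip
(ii) Let $K\subset\Omega$ be any closed ball, and define $q_N$ by \eqref{qN} with $\alpha=1$. The lower bound is \eqref{lower}.

Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K$. For $f\in H_K^{-5}$, let $v_f(t)$ be the convolution of $f$ with the heat kernel of $\mathbb{R}^n$. Set $Z(t)f=[\Delta,\zeta]v_f(t)$ for $t>0$, and $Z(t)=0$ for $t\le 0$. The coefficients of the commutator $[\Delta,\zeta]$ are supported in a compact subset of $\Omega\setminus K$, and the heat kernel, extended by zero to $t\le 0$, is smooth away from $(x,t)=(0,0)$. Hence $Z\in C^\infty(\mathbb{R};\mathscr{B}(H_K^{-5},\mathcal{H}))$. The formula
\[
G(t)f=\partial_\nu\left(\int_0^\infty e^{-sA_0}Z(t-s)f\,ds\right)_{|\Upsilon}
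\]
thus defines $G\in C^\infty(\mathbb{R};\mathscr{B}(H_K^{-5},L^2(\Upsilon)))$, with $G(t)=0$ for $t\le 0$. If $f\in\mathcal{H}$ is supported in $K$, then $e^{-tA_0}f-\zeta v_f(t)$ solves \eqref{heat} with $q=0$, $u_0=0$ and $F=Z(t)f$. For such $f$ we therefore have $G(t)f=\partial_\nu(e^{-tA_0}f)_{|\Upsilon}$, $t>0$.

Let $u_0\in B_{\mathcal{H}_0}$, $u(t)=e^{-tA_{q_N}}u_0$ and $U(t)=\int_0^tu(s)ds$. As $(q_N)$ is bounded in $W^{1,\infty}(\Omega)$, the functions $u(t)$ and $A_{q_N}u(t)=e^{-tA_{q_N}}A_{q_N}u_0$ are bounded in $H_0^1(\Omega)$, uniformly in $N$ and $t\in[0,\tau]$. By elliptic regularity, $u(t)$ is bounded in $H^3(\Omega)$. Since $A_{q_N}U(t)=u_0-u(t)$, Lemma \ref{oscillation} with $\ell=3$ gives
\[
\|q_NU(t)\|_{H_K^{-5}}\le CN^{-6},\qquad 0\le t\le\tau .
\]
Duhamel's formula and an integration by parts yield
\[
(\mathcal{N}_{q_N}u_0-\mathcal{N}_0u_0)(t)=-\int_0^tG(t-s)[q_Nu(s)]ds=-\int_0^tG'(t-s)[q_NU(s)]ds.
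\]
The time derivative of the last expression is obtained by replacing $G'$ with $G''$. Both are $O(N^{-6})$ in $L^2(\Upsilon)$, uniformly in $t\in[0,\tau]$, and (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlC} G. S. Alberti and Y. Capdeboscq, \emph{Lectures on elliptic methods for hybrid inverse problems}, Cours Sp\'ecialis\'es 25, Soci\'et\'e Math\'ematique de France, 2018.

\bibitem{AC} K. Ammari and M. Choulli, Logarithmic stability in determining two coefficients in a dissipative wave equation. Extensions to clamped Euler-Bernoulli beam and heat equations, \emph{J. Differential Equations} 259 (2015), 3344--3365.

\bibitem{ACT1} K. Ammari, M. Choulli and F. Triki, Determining the potential in a wave equation without a geometric condition. Extension to the heat equation, \emph{Proc. Amer. Math. Soc.} 144 (2016), 4381--4392; arXiv:1509.09078.

\bibitem{ACT2} K. Ammari, M. Choulli and F. Triki, H\"older stability in determining the potential and the damping coefficient in a wave equation, \emph{J. Evol. Equ.} 19 (2019); arXiv:1609.06102.

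\bibitem{ACT3} K. Ammari, M. Choulli and F. Triki, A unified approach to solving some inverse problems for evolution equations by using observability inequalities, arXiv:1711.01779.

\bibitem{BU} G. Bal and G. Uhlmann, Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions, \emph{Comm. Pure Appl. Math.} 66 (2013), 1629--1652.

\bibitem{Be1} M. I. Belishev, Boundary control in reconstruction of manifolds and metrics (the BC method), \emph{Inverse Problems} 13 (1997), R1--R45.

\bibitem{Be2} M. I. Belishev, Local boundary controllability in classes of differentiable functions for the wave equation, \emph{J. Math. Sci.} 238 (2019), no. 5; arXiv:1708.01303.

\bibitem{Be3} M. I. Belishev, On a stability of time-optimal version of the Boundary Control method, arXiv:2604.02957.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer, 1983.

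\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, \emph{J. Math. Pures Appl.} 65 (1986), 149--192.

\bibitem{LL1} C. Laurent and M. L\'eautaud, Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, \emph{J. Eur. Math. Soc.} 21 (2019), 957--1069.

\bibitem{LL2} C. Laurent and M. L\'eautaud, Lectures on unique continuation for waves, arXiv:2307.02155.

\bibitem{MS} R. B. Melrose and J. Sj\"ostrand, Singularities of boundary value problems I, II, \emph{Comm. Pure Appl. Math.} 31 (1978), 593--617, and 35 (1982), 129--168.

\bibitem{NS} L. Noakes and L. Stoyanov, Obstacles with non-trivial trapping sets in higher dimensions, \emph{Arch. Math.} 107 (2016), 73--80.

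\bibitem{Ra} J. Rauch, Illumination of bounded domains, \emph{Amer. Math. Monthly} 85 (1978), 359--361.

\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.

\end{thebibliography}

\end{document}
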